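\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{facts}[theo]{Facts}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{theos}{Theorem}[section]
\newtheorem{lems}[theos]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exs}[theos]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}_f}
\newcommand{\p}{\mathfrak{p}}
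\newcommand{\cO}{\mathcal{O}}

\title[The possible distributions of the Picard ranks]{On the possible
distributions of the Picard ranks of the reductions of a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all limit distributions that occur for the geometric Picard
ranks of the reductions of a $K3$ surface over a number field. In
particular, the possible densities of the set of jump primes are exactly
the numbers $k/16$ with $0\le k\le16$ and $k\ne3$. When the density is
neither $0$ nor $1$, the jumps are governed by an explicit Galois
extension and a central involution in its Galois group. Every group of
order at most $20$ occurs, with each of its central involutions, except
for $(\Z/2\Z)^4$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $K3$ surface $S$ over a number field $K\subset\C$. Write
$\rho$ for its geometric Picard rank and $\rho_\p$ for that of its
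reduction at a good prime $\p$. Specialisation of divisors gives
$$\rho_\p\ge\rho\,,$$
and $\p$ is called a \emph{jump prime} if the inequality is strict. There
are always infinitely many jump primes \cite{SSTT,Tay}. We ask which
densities they can have, and which laws they can obey.

Let $T\subset H^2(S(\C),\Q(1))$ be the transcendental part. Its Hodge
endomorphisms form a totally real or CM field $E$, which we embed into
$\C$ by its action on $H^{2,0}$. Put
$$n:=\dim_\Q T=22-\rho\,,\qquad d:=[E:\Q]\,,\qquad m:=n/d\,.$$
The following is known.

\smallskip\noindent
i) F.~Charles \cite{Ch} showed that $\rho_\p\ge\rho+d$ for all $\p$ if
$E$ is totally real and $m$ is odd. In all other cases, the jump primes
have density zero after a finite extension of $K$.

\smallskip\noindent
ii) E.~Costa, A.-S.~Elsenhans, and J.~Jahnel \cite[Theorem~A]{CEJ} work
over $K$ itself. For even $\rho$, the rank jumps wherever their quadratic
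\emph{jump character}, the determinant of the Galois action on
$T\otimes\Q_l$, has the value $-1$. If this character is non-trivial then
at least half of the primes are jump primes.

\smallskip\noindent
iii) Elsenhans and Jahnel \cite{EJ2} proved that the splitting field of
the component group of the $l$-adic monodromy group contains $KE$, with
equality for CM fields. For real quadratic $E$, there are at most four
components \cite{EJ1}.

\smallskip\noindent
iv) Most recently, R.~Huang \cite[Theorem~1.1]{Hua}, building on ideas of
W.~Sawin, expressed the density of the primes with a given $\rho_\p$ as a
proportion of the components of the monodromy group. This accounts for
jumps of positive density that the jump character does not detect.

\smallskip
These results start from a given surface. In this article, we decide
which distributions exist. We begin by replacing the jump character by an
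explicit field. The \emph{jump field} of $S$ is
$$L:=\begin{cases}
KE&\text{if $E$ is a CM field,}\\
KE\big(\sqrt{\Delta_B\Delta_{\dR}}\big)&\text{if $E$ is totally real.}
\end{cases}$$
Here, $\Delta_B\in E^*$ and $\Delta_{\dR}\in K^*$ are Gram determinants
in Betti and de Rham cohomology, cf.\ Definition~\ref{def_L}. The
extension $L/K$ is Galois. Its group $\Gamma$ has at most one non-trivial
element $c$ that acts on $E$ as complex conjugation, and this is a
central involution.

We call $S$ \emph{mixed} if $c$ exists and either $E$ is totally real and
$m$ is even, or $E$ is a CM field and $m$ is odd. For mixed $S$, a good
prime is \emph{forced} if $c$ is a power of $\Frob_\p$ in $\Gamma$. If
$E$ is totally real and $m$ is odd then we call every good prime forced.
In the remaining cases, no prime is. Finally, put $j:=2d$ if $E$ is
totally real and $m$ is even, and $j:=d$ otherwise.

\medskip\noindent
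{\bf Theorem A (Theorem~\ref{thmA}).} {\em
The jump field is unramified at all good primes. Every forced prime
satisfies $\rho_\p\ge\rho+j$. Outside a set of natural density zero, one
has $\rho_\p=\rho+j$ at the forced primes and $\rho_\p=\rho$ at the
others.}

\medskip
For $E=\Q$, the field $L$ is the one cut out by the jump character. The
passage from components to densities is that of \cite{Hua}. What
Theorem~A adds is the jump field in the totally real case, and with it a
description of the jumps by a single involution.

\subsubsection*{The classification of the jump laws}
For mixed $S$, we call $(\Gamma,c,j,n)$ the \emph{jump law} of $S$. Our
main result is the list of all jump laws.

\medskip\noindent
{\bf Theorem B (Theorem~\ref{thmB}).} {\em
Let $\Gamma$ be a finite group, $c\in\Gamma$ a central involution, and
$j,n$ positive integers. Then $(\Gamma,c,j,n)$ is the jump law of a $K3$
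surface over some number field if and only if
$$\#\Gamma\mid j\,,\qquad j\mid n\,,\qquad n\le20\,,\qquad
\text{and}\qquad\Gamma\not\cong(\Z/2\Z)^4\,.$$}

The difficulty lies in the existence part. The theory of complex
multiplication provides models over fields that contain $E$, and there
$\Gamma$ has collapsed. We have to descend polarised surfaces to fields
that are linearly disjoint from $E$. This requires CM fields with
controlled ramification, and lattices having many local symmetries.

\subsubsection*{An application. The possible densities}
Write $\delta$ for the density of the jump primes. By Theorem~A, the
triple $(n,j,\delta)$ determines the limit distribution of $\rho_\p$.

\medskip\noindent
{\bf Theorem C (Theorem~\ref{thmC}).} {\em
Let $2\le n\le21$. Among the $K3$ surfaces of geometric Picard rank
$22-n$ over number fields,

\noindent
{\rm a)} $\delta=0$ occurs if and only if $n$ is even,

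\noindent
{\rm b)} $\delta=1$ occurs with a given $j$ if and only if $n/j$ is an
odd integer $\ge3$,

\noindent
{\rm c)} a number $0<\delta<1$ occurs with a given $j$ if and only if
$j\mid n$, $\delta\ne\frac3{16}$, and $\delta$ is rational with
denominator a power of two that divides $j$.

\noindent
In particular, the set of all densities is
$\{k/16\mid 0\le k\le16,\ k\ne3\}$.}

\medskip
Thus, a positive density of jump primes is at least $\frac1{16}$, and a
single good non-jump prime implies that the non-jump primes have density
at least $\frac1{16}$. Both bounds are attained over $\Q$, cf.\
Example~\ref{ex}.

In Theorems~B and~C, the number field is allowed to vary. We do not
determine which laws occur over a fixed field such as $\Q$, and we do not
study the size of the exceptional set in Theorem~A.

\subsubsection*{Notation}
i) \emph{Groups.} The cyclic, dihedral, quaternion, semidihedral, and
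modular groups of order $r$ are $C_r$, $D_r$, $Q_r$, $SD_r$, and $M_r$.
For a Galois extension of $\Q$ with group $\Gamma$, we write
$\Gamma_p\supseteq I_p$ for a decomposition group at $p$ and its inertia
subgroup.

\noindent
ii) \emph{Fields.} For a number field $E$, we put $E_p:=E\otimes\Q_p$ and
denote the different by $\mathfrak d_E$. The ring of finite ad\`eles of
$\Q$ is $\A$. A map $w$ is \emph{$\gamma$-semilinear}, for
$\gamma\in\Aut E$, if $w(ex)=\gamma(e)w(x)$ for all $e\in E$.

\noindent
iii) \emph{Linear algebra.} We write $\nu(g)$ for the number of
eigenvalues of $g$ that are roots of unity, counted with multiplicities.
For a lattice $M$, we put $M_p:=M\otimes\Z_p$ and
$\widehat M:=M\otimes\widehat\Z$. Diagonal forms are written
$\langle a_1,\dots,a_k\rangle$.

\section{The jump field}

\subsection{The monodromy group}
Let $S$ be a $K3$ surface over a finitely generated field $K\subset\C$.
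We denote by $G\subseteq\Or(T\otimes\Q_l)$ the Zariski closure of the
image of $\Gal(\overline K/K)$.

\begin{facts}\label{facts}
{\rm a)} The field $E$ is totally real or CM. One has
$\langle x,y\rangle=\Tr_{E/\Q}b(x,y)$ for a unique symmetric,
respectively hermitian, form $b$ over $E$. The Hodge group $H$ of $T$ is
$\SO(T,b)$, respectively $\mathrm U(T,b)$, viewed as a group over $\Q$.
In the totally real case, $m\ge3$.

\noindent
{\rm b)} Hodge classes in tensor constructions on $H^2(S(\C),\Q(1))$ are
absolute Hodge. In particular, $\Gal(\overline K/K)$ acts on them,
compatibly with their $l$-adic realisations and their de Rham
realisations over $\overline K$.

\noindent
{\rm c)} The neutral component of $G$ is $G^0=H_{\Q_l}$.

\noindent
{\rm d)} If $K$ is a number field and $\p\nmid l$ is a good prime then
$\rho_\p-\rho=\nu(\Frob_\p|_{T\otimes\Q_l})$.

\noindent
{\rm e)} There is a $K3$ surface over a number field that has the same
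group $G\subseteq\Or(T\otimes\Q_l)$, up to isometry.
\end{facts}

\begin{proof}
For a), see \cite{Za} and \cite[Lemma~3.2]{vG}. For b), see
\cite[I.2.9, II.6.25, and II.6.26]{DMOS}. Part c) is the Mumford--Tate
conjecture, proven in \cite{Tan,An}. Part d) is the Tate conjecture
\cite{MP,KM,IIK}, cf.\ \cite[Facts~2.4.1]{CEJ}. For e), spread $S$ out
over a variety with function field $K$. By Serre's form of Hilbert's
irreducibility theorem \cite[\S10.6]{Se1}, some closed fibre has the same
Galois image on $l$-adic $H^2$. By c), the transcendental part is the
orthogonal complement of the invariants of the neutral component, so it
is unchanged.
\end{proof}

Over $\C$ or $\overline\Q_l$, the space $T$ splits into eigenspaces
$T_\iota$ of dimension $m$, indexed by the embeddings $\iota$ of $E$. In
the totally real case, these are mutually orthogonal and
$H=\prod\SO(T_\iota)$. In the CM case, $T_\iota$ is isotropic and dual to
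$T_{\bar\iota}$, and $H$ is a product of groups $\mathrm{GL}(T_\iota)$,
one for each pair $\{\iota,\bar\iota\}$.

For $\sigma\in\Aut\C$, let $\sigma_*$ denote the natural map from the
\'etale or de Rham cohomology of $S_\C$ to that of $S_\C^\sigma$. By
Fact~\ref{facts}.b), $\sigma_*e\sigma_*^{-1}$ is a Hodge endomorphism for
each $e\in E$. It multiplies the holomorphic $2$-forms by $\sigma(e)$.
Hence $S^\sigma_\C$ has endomorphism field $\sigma(E)\subset\C$, and
\begin{equation}\label{semi}
\sigma_*\circ e=\sigma(e)\circ\sigma_*\,.
\end{equation}
In particular, $E\subset\overline K$ is stable under
$\Gal(\overline K/K)$. So is the eigenspace in
$H^2_{\dR}(S_{\overline K})$ that belongs to the inclusion
$E\subset\overline K$. It therefore descends to a $K$-vector space
$$V\subset H^2_{\dR}(S/K)\,,\qquad V\otimes_K\C=T_{\mathrm{id}}\,.$$

\subsection{The component group}

\begin{defi}\label{def_L}
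For totally real $E$, let $\Delta_B$ be the Gram determinant of $b$ in an
$E$-basis of $T$, and $\Delta_{\dR}$ that of the intersection pairing in
a $K$-basis of $V$. Put $L:=KE(\sqrt{\Delta_B\Delta_{\dR}})$. For a CM
field $E$, put $L:=KE$.
\end{defi}

The CM case of the next result is due to Elsenhans and Jahnel \cite{EJ2}.
The idea of describing a determinant character by Betti and de Rham
discriminants goes back to T.~Saito \cite{Sa}.

\begin{prop}\label{comp}
The extension $L/K$ is Galois, and $G/G^0\cong\Gamma:=\Gal(L/K)$ for
every $l$. If $E$ is totally real and $\Gal(L/KE)=\{1,c\}$ has order two
then the elements of the component $c$ have determinant $-1$ on every
$T_\iota$.
\end{prop}

\begin{proof}
In the CM case, $H$ is the group of all $E$-linear isometries, and
(\ref{semi}) gives the assertion.

Let $E$ be totally real. The subspace
$\bigoplus_\iota\bigwedge^mT_\iota$ of $\bigwedge^m(T\otimes\C)$ is
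defined over $\Q$. Its rational points form a one-dimensional $E$-vector
space $D\cong\bigwedge^m_ET$. As $H$ acts trivially on it, $D$ consists
of Hodge classes. The Galois group preserves the Hodge classes and
permutes the $l$-adic spaces $T_\iota$, so it acts semilinearly on $D$.
An element acts trivially on $D$ if and only if it is $E$-linear on
$T\otimes\Q_l$ with determinant $1$ on every $T_\iota$. By
Fact~\ref{facts}.c), this means that it maps to $G^0$.

Let $v_1,\dots,v_m$ be the chosen basis of $V$. For $x\in D$, write the
component of its de Rham realisation in $\bigwedge^mV_{\overline K}$ as
$u(x)\,v_1\wedge\dots\wedge v_m$. The map $u\colon D\to\overline K$ is
$E$-linear and Galois equivariant. For $x$ the exterior product of the
chosen $E$-basis of $T$, a comparison of Gram determinants gives
$u(x)^2\Delta_{\dR}=\Delta_B$. Thus, $u$ is an isomorphism of Galois
modules
$$D\cong E\cdot\sqrt{\Delta_B\Delta_{\dR}}\subset\overline K\,.$$
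Hence $L$ is the splitting field of $D$, and $c$ acts on $D$ as $-1$.
\end{proof}

\begin{rem}\label{inv}
The group $G\subseteq\Or(T\otimes\Q_l)$ determines the type of $E$, the
numbers $d$ and $m$, and the pair $(\Gamma,c)$. Indeed, $E\otimes\Q_l$ is
the commutant of $G^0$, and complex conjugation is the adjoint
involution. By Fact~\ref{facts}.e), it therefore suffices to realise
these data over a finitely generated field. Moreover, base extension
replaces $\Gamma$ by any of its subgroups.
\end{rem}

\subsection{Rank jumps}

\begin{lem}\label{generic}
For $\gamma\in\Gamma$, let $\nu(\gamma)$ be the minimum of $\nu$ on the
corresponding component of $G(\overline\Q_l)$. Then $\nu(\gamma)=j$ if
$E$ is totally real and $m$ is odd, or if $S$ is mixed and
$c\in\langle\gamma\rangle$. Otherwise, $\nu(\gamma)=0$.
\end{lem}

\begin{proof}
Let $g$ lie in the component $\gamma$, and let $f$ be the order of
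$\gamma|_E$. Then $g$ permutes the $T_\iota$ in cycles of length $f$, and
$$\nu(g)=\nu(g^f)=\textstyle\sum_\iota\nu(g^f|_{T_\iota})\,.$$
The summand is constant on the orbits of the group generated by
$\gamma|_E$ and complex conjugation. Choose one $\iota$ in each orbit. We
vary $g$ by multiplying it from the right by elements $h$ of the
corresponding factors of $H$.

\emph{First case.} $E$ is totally real.
Then $g^f|_{T_\iota}$ is multiplied by an arbitrary element of
$\SO(T_\iota)$. By Proposition~\ref{comp}, its determinant is $-1$ if
$\gamma^f=c$, that is, if $c\in\langle\gamma\rangle$, and $1$ otherwise.
The eigenvalues $\ne\pm1$ of an isometry come in pairs $\{z,z^{-1}\}$,
which may be prescribed at will. So the minimum of
$\nu(g^f|_{T_\iota})$ is $1$ for odd $m$. For even $m$, it is $2$ or $0$,
according as the determinant is $-1$ or $1$.

\emph{Second case.} $E$ is CM and no power of $\gamma$ is complex
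conjugation. Then $T_\iota$ and $T_{\bar\iota}$ lie in different cycles,
and $g^f|_{T_\iota}$ runs through $\mathrm{GL}(T_\iota)$. The minimum is
$0$.

\emph{Third case.} $E$ is CM and $\gamma^{f/2}=c$.
Let $B$ be the matrix of the non-degenerate bilinear form
$\langle g^{f/2}x,y\rangle$ on $T_\iota$. The identity
$\langle g^{f/2}x,y\rangle=\langle g^{f/2}y,g^fx\rangle$ shows that
$g^f|_{T_\iota}=B^{-1}B^t$. As $h$ varies, $B$ runs through all
invertible matrices. For odd $m$, the alternating matrix $B^t-B$ is
singular, so $1$ is an eigenvalue. On the other hand, a block
$\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$ in $B$ yields
the eigenvalues $2$ and $\frac12$. Hence, the minimum of
$\nu(g^f|_{T_\iota})$ is $1$ for odd $m$ and $0$ for even $m$.
\end{proof}

\begin{theo}\label{thmA}
Let $K$ be a number field. Then $L/K$ is unramified at every good prime,
and $\rho_\p\ge\rho+\nu(\gamma)$ for $\gamma=\Frob_\p\in\Gamma$. Equality
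holds outside a set of natural density zero.
\end{theo}

\begin{proof}
Choose $l$ prime to $\p$. The $l$-adic representation is unramified at
$\p$, and hence so is $L$, by Proposition~\ref{comp}. The inequality is
Fact~\ref{facts}.d).

Now fix $l$, and a common multiple $N$ of the orders of all roots of
unity of degree $\le n$ over $\Q$. The characteristic polynomials of the
Frobenii are rational. So, if the inequality is strict, the Frobenius
lies in the set of those $g$ in a component $\gamma$ for which $g^N$ has
the eigenvalue $1$ with multiplicity $>\nu(\gamma)$. This set is Zariski
closed, is stable under conjugation, and contains no component of $G$.
The Galois image is a compact $l$-adic Lie group, and the Zariski closure
of each of its non-empty open subsets contains a component. Our set
therefore meets it in a closed analytic subset without interior points,
which has Haar measure zero. The Chebotarev density theorem completes the
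proof.
\end{proof}

\subsection{An obstruction}

\begin{prop}\label{obst}
Every jump law satisfies $\#\Gamma\mid j\mid n\le20$ and
$\Gamma\not\cong C_2^4$.
\end{prop}

\begin{proof}
The group $\Gal(KE/K)$ embeds into $\Aut E$, so its order divides $d$.
This gives $\#\Gamma\mid j\mid n$. In particular, $n$ is even, whence
$n\le20$.

Suppose that $\Gamma\cong C_2^4$. Then $j=n=16$. As $n/j=m/2>1$ in the
totally real case, $E$ is a CM field, $m=1$, and $\Gamma=\Gal(E/\Q)$.
Identify $T$ with $E$, so that $b(x,y)=\lambda x\bar y$ for some
$\lambda$ in the real subfield $E^+$. The signature is $(2,14)$, so
$\lambda$ is negative at exactly seven real places. By the product
formula, the set $\Sigma$ of finite places of $E^+$ at which $\lambda$ is
not a local norm from $E$ has odd cardinality.

For every $p$, a lift of $\gamma\in\Gamma$ acts on $T\otimes\Q_p$ as an
isometry $x\mapsto w\gamma(x)$, by (\ref{semi}). This means that
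$\gamma(\lambda)=\lambda w\bar w$. Therefore, $\Sigma$ is stable under
the $2$-group $\Gamma$, and has a fixed point. This place does not split
in $E$, so $\Gamma$ is a Galois group over some $\Q_p$. But
$\Q_p^*/(\Q_p^*)^2$ has order at most $8$.
\end{proof}

\section{Surfaces with a prescribed jump law}

We first construct surfaces with $m=1$, and then deform them. Their
transcendental parts are trace forms, as in \cite{Tae,BF}. The search for
invariant unimodular lattices through discriminant forms is in the spirit
of \cite{BT}. We freely use the Torelli theorem and the surjectivity of
the period map \cite[Chapters~6 and~7]{Huy}.

\subsection{Lattices}
Let $T$ be a rational quadratic space of signature $(2,n-2)$, for
$n\le20$.

\begin{defi}
A subgroup $U\subset\Or(T\otimes\A)$ is \emph{admissible} if there exist
a rational quadratic space $N$, an even unimodular lattice
$\Lambda\subset T\oplus N$ of full rank and signature $(3,19)$, and a
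finite group $\Phi\subset\Or(N)$ fixing a vector $\eta$ of positive
square, with the following property. For every $w\in U$, there is some
$\varphi\in\Phi$ such that $w\oplus\varphi$ stabilises $\widehat\Lambda$.
\end{defi}

\begin{rem}\label{weyl}
We may, and always will, assume that $\Phi$ preserves $\Lambda\cap N$,
that $\eta\in\Lambda$, and that $\eta$ is orthogonal to no $(-2)$-vector
of $\Lambda\cap N$. Indeed, the elements $\varphi$ that are needed do
preserve $\Lambda\cap N$. The isometries of this lattice that preserve
the positive cone form the semidirect product of the Weyl group and the
stabiliser of a chamber. The Weyl group acts on $\Lambda$ and fixes $T$
pointwise. So we may replace $\Phi$ by its projection to the stabiliser,
and $\eta$ by the sum over the orbit of an integral vector inside the
chamber.
\end{rem}

\begin{lem}\label{adm}
Let $M\subset T$ be an integral lattice with discriminant group
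$A=\bigoplus A_p$, and let $U_p\subseteq\Or(M_p)$ be closed subgroups.
Then $U=\prod U_p$ is admissible in each of the following cases.

\noindent
{\rm a)} $A=0$.

\noindent
{\rm b)} $n\le16$, $A\cong\F_2^3$, and $U_2$ permutes an orthogonal basis
of $A$.

\noindent
{\rm c)} $n\le16$, $U_2$ is a pro-$2$-group, $A_p=0$ for $p\ge5$, and
$A_3\cong\F_3^k$ for some $k\in\{0,1,2,4\}$, with $U_3$ acting on it
through a $2$-group.

\noindent
{\rm d)} $M$ is even, $\#A=5$, and $U$ acts trivially on $A$.
\end{lem}

\begin{proof}
In case d), $A$ needs fewer than $22-n$ generators. Hence $M$ embeds
primitively into the $K3$ lattice \cite[Corollary~1.12.3]{Ni}, and we
take $\Phi=1$. We turn to the other cases.

\emph{First step.} There exist a negative definite space $N_1$ of
dimension $\le20-n$, a homomorphism from $U$ to a finite group
$\Phi_1\subset\Or(N_1)$, and an integral lattice $M'\subset T\oplus N_1$
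with $|\det M'|\le2$, such that $\widehat M'$ is $U$-stable.

In case a), take $N_1=0$. In case b), take
$N_1=\langle-2,-2,-2\rangle$, with the permutation action, and glue the
two discriminant groups.

In case c), the form on $A_3$ is $\frac13\langle u_1,\dots,u_k\rangle$,
where $u_1=\dots=u_{k-1}=1$ and $u_k\in\{1,2\}$. The signed permutation
matrices preserving it form a subgroup of odd index in its orthogonal
group. Indeed, the index is $1$ for $k\le2$, and it is $1152/384$ or
$1440/96$ for $k=4$. By Sylow's theorem, we may choose the basis such
that $U_3$ acts through a $2$-group $\Phi_1$ of such matrices. Let
$\Phi_1$ act on $N_1=\langle-3u_1,\dots,-3u_k\rangle$ by the same
matrices. Gluing gives a stable unimodular lattice at $3$. At $p\ge5$, we
take the direct sum.

At $2$, take a maximal integral lattice among those stable under the
pro-$2$-group $U_2\times\Phi_1$. Its discriminant bilinear form $A'$ has
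no non-zero stable isotropic subgroup. If its exponent were $2^a\ge4$
then $2^{a-1}A'$ would be one. So $2A'=0$, and
$x\mapsto\langle x,x\rangle\in\frac12\Z/\Z$ is additive. If the kernel of
this map were non-zero, it would contain a non-zero fixed vector, which
is again impossible. Hence $\#A'\le2$.

\emph{Second step.} Completion to the $K3$ lattice.

Add an orthogonal vector $\eta$ of square $|\det M'|$, and glue the
discriminant groups if these have order two. Then add copies of
$\langle-1\rangle$, until the rank is $22$. At least one copy is needed.
Let $r$ be the reflection in the last one. We obtain an odd unimodular
lattice $\Lambda'$ of signature $(3,19)$, whose completion is $U$-stable.

Its characteristic vectors $\chi$ satisfy $\chi^2\equiv3-19\equiv0\pmod8$.
The even sublattice of $\Lambda'$ therefore has exactly two even
unimodular overlattices, obtained by adjoining vectors $\chi/2$. These
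are interchanged by $r$, since $r(\chi/2)-\chi/2$ is a vector of
$\Lambda'$ of odd square. Take either of them for $\Lambda$, and put
$\Phi:=\Phi_1\times\langle r\rangle$.
\end{proof}

\subsection{Number fields}
The following is a variant of a well-known argument of Tate, cf.\
\cite[\S2.1]{Se2}.

\begin{lem}\label{lift}
Let $Z$ be a central subgroup of order two of a finite group $\Gamma$,
and $\bar\pi\colon\Gal(\overline\Q/\Q)\to\Gamma/Z$ a homomorphism. For
every place $v\ne2$, let a local lift $\pi_v$ to $\Gamma$ be given,
almost all of them unramified. Then $\bar\pi$ has a lift that agrees with
$\pi_v$ for $v=3,\infty$, and agrees with $\pi_v$ on inertia for all
other $v\ne2$.
\end{lem}

\begin{proof}
The obstruction lies in $\mathrm{Br}(\Q)[2]$ and vanishes at all places
but one. Hence a lift exists. It differs from $\pi_v$ by a quadratic
character, given by some $a_v\in\Q_v^*/(\Q_v^*)^2$. Choose $a\in\Q^*$
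with the sign of $a_\infty$ and such that
$\ord_va\equiv\ord_va_v\pmod2$ for all odd $v$. One of $a$ and $2a$ lies
in the class $a_3$. Twist by this number.
\end{proof}

\begin{coro}\label{three}
Let a finite $2$-group $\Gamma$ be generated by $c,s,t$, where $c^2=1$
and $sts^{-1}=t^3$. Then there is a Galois extension of $\Q$ with group
$\Gamma$ and complex conjugation $c$ that is unramified at all primes
$p\ge5$ and has $\Gamma_3=\langle s,t\rangle$ and $I_3=\langle t\rangle$.
\end{coro}

\begin{proof}
The pair $(s,t)$ defines a homomorphism on the tame Galois group of
$\Q_3$. Apply Lemma~\ref{lift} along a central series of $\Gamma$.
\end{proof}

\begin{rem}\label{frat}
A Galois extension of $\Q$ of $2$-power degree has $\Gamma_2=\Gamma$ as
soon as $2$ splits in none of its quadratic subfields. For, a proper
subgroup of $\Gamma$ lies in one of index two. This applies, in
particular, if no prime $p\ge5$ ramifies.
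\end{rem}

\begin{prop}\label{fields}
Let $\Gamma\not\cong C_2^4$ be a $2$-group of order $\le16$ and $c$ a
central involution. Then there is a Galois CM field with group $\Gamma$
and complex conjugation $c$ such that $\Gamma_2=\Gamma$, and such that
every odd prime $p$ with $c\in I_p$ satisfies
$$p=3\ \text{ and }\ [\Gamma:I_3]\le4\,,\qquad\text{or}\qquad
p=13\ \text{ and }\ \Gamma_{13}=I_{13}\ne\Gamma\,.$$
\end{prop}

\begin{proof}
The cases below cover all groups of order $\le8$ and the thirteen groups
of order $16$ in question. Each time, $\Gamma_2=\Gamma$ follows from
Remark~\ref{frat} and the quadratic subfields indicated.

\smallskip\noindent
i) \emph{$\#\Gamma\le8$, or $\Gamma$ is $C_{16}$, $C_8\times C_2$,
$SD_{16}$, or $C_4\rtimes C_4$.} Use Corollary~\ref{three}. For cyclic
groups, take $t=1$. For the other abelian groups, take $t\ne c$ to be an
involution that is not a square, and $s$ such that $c,s,t$ generate. For
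$D_8$, $Q_8$, and $C_4\rtimes C_4$, take $t$ of order $4$ and inverted by
$s$. For $SD_{16}$, take $t$ of order $8$.

\smallskip\noindent
ii) \emph{$\Gamma=\Gamma'\times C_2$, for $\Gamma'$ one of
$C_4\times C_2$, $D_8$, $Q_8$.} If $c$ is not in the Frattini subgroup
then $\Gamma\cong\Gamma'\times\langle c\rangle$. Use
Corollary~\ref{three}, with $s,t$ generating $\Gamma'$. Otherwise, take
the field for $(\Gamma',c)$ from i) and adjoin $\sqrt5$. The quadratic
subfields are then real, so they lie in $\Q(\sqrt2,\sqrt3,\sqrt5)$. One
has $c\notin I_5$, and either $c\notin I_3$ or $\#I_3=4$.

\smallskip\noindent
iii) \emph{$\Gamma=C_4\times C_4$.} All involutions are equivalent under
automorphisms. Take $\Q(\zeta_5,\zeta_{16}-\zeta_{16}^{-1})$. The
quadratic subfields lie in $\Q(\sqrt2,\sqrt5)$, and $c\notin I_5$.

\smallskip
In the remaining cases, we apply Lemma~\ref{lift} once, with $\pi_\infty$
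given by $c$ and with unramified lifts wherever $\bar\pi$ is unramified.
As $Z$ will be in the Frattini subgroup, the lift is surjective. A local
lift at an odd prime $p$ is a pair $(s,t)$ of lifts of a Frobenius and a
generator of tame inertia such that $sts^{-1}=t^p$.

\smallskip\noindent
iv) \emph{$\Gamma=M_{16}$ or $C_2^2\rtimes C_4$.} Let $Z$ be the
commutator subgroup. There are generators $x,y$ such that
$\Gamma/Z=\langle x\rangle\times\langle y\rangle\cong C_4\times C_2$,
$x^2$ is central, and $y$ is a non-central involution. The image of $c$
is $1$ or $x^2$. Accordingly, define $\bar\pi$ by the real or the
imaginary cyclic quartic field of conductor $16$, together with
$\Q(\sqrt7)$. As $7$ splits in $\Q(\sqrt2)$, we may lift at $7$ by $t=y$
and some $s\in\langle x^2,y\rangle$. The quadratic subfields lie in
$\Q(\sqrt2,\sqrt7)$.

\smallskip\noindent
v) \emph{$\Gamma$ is the central product of $C_4$ and $D_8$.} It is
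generated by non-central involutions $x,y$ and a central element $z$, and
$Z=\langle c\rangle$. Define $\bar\pi$ by letting the coordinates of
$\Gamma/Z\cong C_2^3$ in the basis $x,y,z$ be the characters of
$\Q(\sqrt3)$, $\Q(\sqrt{13})$, $\Q(\sqrt2)$. Each of $3$ and $13$ is a
square modulo the other. So we may lift by $t=x$,
$s\in\langle x,z\rangle$ at $3$, and by $t=y$, $s\in\langle y,z\rangle$
at $13$.

\smallskip\noindent
vi) \emph{$\Gamma=D_{16}$.} Put $Z=\langle c\rangle$, and define
$\bar\pi$ by the totally real $D_8$-field generated by the square roots
of $7\pm3\sqrt2$. Its quadratic subfields lie in $\Q(\sqrt2,\sqrt{31})$,
and $31$ is the only odd ramified prime. Modulo $7-3\sqrt2$, one has
$7+3\sqrt2\equiv14$, which is a square modulo $31$. So the decomposition
group at $31$ equals the inertia group and is generated by a non-central
involution. This lifts to a non-central involution of $D_{16}$.

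\smallskip\noindent
vii) \emph{$\Gamma=Q_{16}$.} Put $Z=\langle c\rangle$, and use the
totally real $D_8$-field generated by the square roots of $8\pm2\sqrt3$.
Its quadratic subfields lie in $\Q(\sqrt3,\sqrt{13})$. The odd ramified
primes are $3$ and $13$, and both inertia groups are generated by
non-central involutions. Modulo $\sqrt3$, both radicands are the
non-square $2$. So the decomposition group at $3$ is $C_2^2$. Its
preimage is $Q_8$, and any lifts $s,t$ satisfy $sts^{-1}=t^3$, with $t$
of order $4$. Modulo $4-\sqrt3$, one has $8+2\sqrt3\equiv16$. So the
decomposition group at $13$ equals the inertia group. Its preimage is
$C_4$, and $13\equiv1\pmod4$. This gives a local lift with
$\Gamma_{13}=I_{13}\cong C_4$.
\end{proof}

\subsection{Descent of surfaces with complex multiplication}
A group of order $\le20$ with a central involution $c$ is a semidirect
product
\begin{equation}\label{RP}
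\Gamma=R\rtimes P\,,
\end{equation}
where $R$ is abelian of odd order and $P\ni c$ is a $2$-group. This
follows from Sylow's theorems, since the alternating group of order $12$
has trivial centre. If $R\ne1$ then either $P=\langle c\rangle$, or
$\#P=4$ and $\#R\in\{3,5\}$. In the latter case, $P/\langle c\rangle$
acts on $R$ trivially or by inversion.

\begin{prop}\label{data}
Let $\Gamma\not\cong C_2^4$ be a group of order $n\le20$ and $c$ a
central involution. Then there exist a Galois CM field $E\subset\C$ with
group $\Gamma$ and complex conjugation $c$, and an element $\lambda$ of
its real subfield $E^+$ that is positive at the given embedding and
negative at all others, with the following property. For $T:=E$ with the
form $\Tr_{E/\Q}(\lambda x\bar y)$, some admissible group contains a
$\gamma$-semilinear element for every $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
\emph{First step.} The choice of $\lambda$.

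Suppose that $E$ is given, together with a prime $p_0$ such that
$[\Gamma:\Gamma_{p_0}]$ is odd. Then the places of $E^+$ above $p_0$ are
odd in number and do not split in $E$. We prescribe the norm residue
symbols $\epsilon_v=\pm1$ of $\lambda$ for $E/E^+$. At the real places,
they are given. If $v\nmid p_0$ is inert then we require the valuation of
$\lambda\mathfrak d_E$ to be even. At the other $v\nmid p_0$, we put
$\epsilon_v=1$. To all $v\mid p_0$, we assign the same sign, chosen such
that $\prod_v\epsilon_v=1$. By class field theory, such a $\lambda$
exists.

For finite $v$, the sign $\epsilon_v$ depends only on the prime $p$ below
$v$. Hence $\gamma(\lambda)=\lambda w\bar w$ is solvable in $E_p$, and
$x\mapsto w\gamma(x)$ is a $\gamma$-semilinear isometry of
$T\otimes\Q_p$.

Let $M$ be maximal among the fractional ideals of $E$ that are integral
lattices. Its dual is $(\lambda\mathfrak d_E\overline M)^{-1}$. Over a
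split place of $E^+$, the lattice $M$ is therefore self-dual, and unique
up to multiplication by a local element of norm one. At a prime
$\mathfrak P=\overline{\mathfrak P}$, it is unique, and its discriminant
group is $0$ or $\cO_E/\mathfrak P$, according as
$\ord_{\mathfrak P}(\lambda\mathfrak d_E)$ is even or odd. Consequently,
the compact group $W_p$ of semilinear isometries of $M_p$ surjects onto
$\Gamma$.

If $p\ne p_0$ and $c\notin I_p$ then $A_p=0$. If $c\in I_p$ then the
parity above is that of the exponent of the different of $E/E^+$. When
this is odd, as it is for $p\ne2$, the group $A_p$ is the orthogonal sum
of the groups $\cO_E/\mathfrak P$, for $\mathfrak P\mid p$. It then has
dimension $[\Gamma:I_p]$ over $\F_p$. Below, we take $U_p=W_p$ unless
stated otherwise. All the $U_p$ will surject onto $\Gamma$.

\emph{Second step.} $\Gamma$ is a $2$-group.

Take $E$ from Proposition~\ref{fields}, and $p_0=2$. Let $U_2$ and $U_3$
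be Sylow pro-$2$-subgroups of $W_2$ and $W_3$. Then Lemma~\ref{adm}.c)
applies, unless $c\in I_{13}$.

In that case, $A_{13}$ has an orthogonal basis of vectors of equal
length, indexed by $\Gamma/\Gamma_{13}$. The group $W_{13}$ acts by
signed permutations, and its $E$-linear elements provide all sign
changes. A subgroup of $\Gamma$ containing $\Gamma_{13}$ with index two
divides the basis into pairs $(a,a')$, which are permuted by $\Gamma$.
Define an isometry $J$ by $Ja=a'$ and $Ja'=-a$. After a sign change,
every element of $W_{13}$ commutes with $J$. As $-1$ is a square in
$\F_{13}$, the map $J$ has an eigenspace, and this is isotropic of half
the dimension. Enlarge $M_{13}$ by this subspace. The result is
unimodular, and its stabiliser $U_{13}\subseteq W_{13}$ surjects onto
$\Gamma$. Now Lemma~\ref{adm}.c) applies.

\emph{Third step.} In (\ref{RP}), one has $r:=\#R>1$.

We take $E=E_PF$. Here, $E_P$ is $\Q(i)$ for $P=C_2$ and $\Q(\zeta_8)$
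for $P=C_2^2$. For $P=C_4$, it is $\Q(\zeta_{16}-\zeta_{16}^{-1})$ if
$r=3$ and $\Q(\zeta_5)$ if $r=5$. If $P$ acts trivially on $R$ then $F$
is an abelian extension of $\Q$ with group $R$. Otherwise, let $k$ be the
real quadratic subfield of $E_P$, which has class number one. We then let
$F/k$ be the class field of a quotient of order $r$ of
$$(\cO_k/f)^*\big/(\Z/f)^*\,\cO_k^*\,,$$
for some odd integer $f$. It is totally real, and $\Gal(k/\Q)$ acts on
its group by inversion. For $k=\Q(\sqrt2)$, such a quotient exists when
$f$ is a product of two distinct primes $\equiv1\pmod{8r}$. In all cases,
$E$ is a CM field with group $\Gamma$, and $E/E_P$ is unramified above
$2$. Let $p_0$ be the prime that ramifies in $E_P$. All other inertia
groups have odd order, so $A=A_{p_0}$.

For $P=C_2$ and $P=C_2^2$, the different of $E/E^+$ is generated by $2i$
and $\sqrt{-2}$, respectively. Its exponents above $2$ are equal to two.
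So $A=0$ and Lemma~\ref{adm}.a) applies.

For $P=C_4$ and $r=3$, we arrange that $E$ has three primes above $2$. In
the abelian case, take for $F$ the cubic field of conductor $31$. In the
other case, this is automatic, as the Frobenius of $(\sqrt2)$ in
$\Gal(F/k)$ is its own inverse. The three residue fields are $\F_2$, so
Lemma~\ref{adm}.a) or b) applies.

For $P=C_4$ and $r=5$, we arrange that $5$ is totally ramified. In the
abelian case, take $E=\Q(\zeta_{25})$. In the other case, take $f=55$.
One has $(\cO_k/55)^*/(\Z/55)^*\cong C_5\times C_{10}$, and
$(1+\sqrt5)/2$ projects to a generator of the second factor. So there is
a character of order five that kills the units and ramifies at $\sqrt5$.
Now $\#A=5$. As $E/E^+$ is unramified above $2$, there is a $2$-adic
integer $e$ with $e+\bar e=1$. Hence
$\langle x,x\rangle=2\langle ex,x\rangle$, and $M$ is even. Finally,
$W_5$ acts on $A$ by $\pm1$ and contains the $E$-linear map $-1$. The
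kernel $U_5$ of this action thus surjects onto $\Gamma$, and
Lemma~\ref{adm}.d) applies.
\end{proof}

We use the main theorem of complex multiplication, due to J.~Rizov
\cite{Ri}, cf.\ \cite{MP,Va}, in the following form. \emph{A complex
projective $K3$ surface $X$ with $\dim_ET=1$ can be defined over
$\overline\Q$. For every finite id\`ele $s$ of $E$, there exist
$\sigma'\in\Aut(\C/E)$ and a Hodge isometry
$\beta\colon T(X)\to T(X^{\sigma'})$ such that
$\sigma'_*=\beta\circ(s/\bar s)$ on $T(X)\otimes\A$.} Here, $\sigma'$ is
any extension of the suitably normalised Artin symbol of $s$.

\begin{prop}[Descent]\label{desc}
Let $E$ be as in Proposition~\ref{data}. Then there exist a number field
$K$ with $K\cap E=\Q$ and a $K3$ surface over $K$ with endomorphism field
$E$ and $m=1$. Its jump law is $(\Gamma,c,n,n)$.
\end{prop}

\begin{proof}
\emph{First step.} The complex surface.

Let $N,\Lambda,\Phi,\eta$ belong to the admissible group. The line
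$T_{\mathrm{id}}\subset T\otimes\C$ is isotropic, satisfies
$\langle\omega,\bar\omega\rangle>0$, and is orthogonal to no non-zero
vector of $T$. So it is the period of a $K3$ surface $X$ with
$H^2(X,\Z(1))=\Lambda$ and Picard lattice $\Lambda\cap N$. By
Remark~\ref{weyl}, we may choose the marking such that $\eta$ is ample.
The endomorphism field contains $E$, and equals it for reasons of
dimension.

\emph{Second step.} Every $\gamma\in\Gamma$ extends to an automorphism of
$\C$ that fixes the isomorphism class of $(X,\eta)$.

Take any extension $\sigma$ of $\gamma$, and an isometry $w\oplus\varphi$
of $\widehat\Lambda$ such that $w$ is $\gamma$-semilinear and
$\varphi\in\Phi$. Then
\begin{equation}\label{psi}
\psi:=\sigma_*\circ(w\oplus\varphi)^{-1}\colon
\widehat\Lambda\longrightarrow H^2(X^\sigma,\widehat\Z(1))
\end{equation}
is an isometry. It is rational on $N$, sends $\eta$ to $\eta^\sigma$, and
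is $E$-linear on $T\otimes\A$, by (\ref{semi}). So the hermitian lines
$T$ and $T(X^\sigma)$ are isometric at all finite places. The same holds
at the real places, since both are positive exactly at the given one. By
Hasse's norm theorem, there is an $E$-linear isometry
$\alpha\colon T\to T(X^\sigma)$. It respects the eigenlines, and hence
the Hodge structures.

Now $\psi=\alpha\circ u$ on $T\otimes\A$, for an id\`ele $u$ with
$u\bar u=1$. By Hilbert's Theorem~90, $u=s/\bar s$. Choose $\sigma'$ and
$\beta$ as in the main theorem. The isometry
$$\psi\circ(\sigma'_*)^{-1}\colon
H^2(X^{\sigma'},\widehat\Z(1))\longrightarrow
H^2(X^\sigma,\widehat\Z(1))$$
is rational on the algebraic part and equals $\alpha\beta^{-1}$ on the
transcendental part. It is thus an integral Hodge isometry that respects
the polarisations. By the Torelli theorem, $(\sigma')^{-1}\sigma$ is an
extension of $\gamma$ as required.

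\emph{Third step.} A model.

The embeddings of $X$ by $|3\eta|$ form an orbit $Y$ of the projective
linear group in a Hilbert scheme over $\Q$. This is an irreducible
variety over $\overline\Q$. By the second step, its field of definition
$K_0$ satisfies $K_0\cap E=\Q$. Apply Hilbert's irreducibility theorem to
a generically finite map from $Y$ to affine space. It yields a closed
point of $Y$ whose residue field $K$ is linearly disjoint from $K_0E$
over $K_0$. This point is the surface desired.
\end{proof}

\subsection{Deformation}

\begin{prop}\label{defo}
Let $S'$ be a $K3$ surface over a number field $K$, with transcendental
part $T$, endomorphism field $E'$, and monodromy group $G'$. Let
$E\subseteq E'$ be a subfield that is stable under $\Gal(\overline K/K)$.
If $E$ is totally real, suppose that $\dim_ET\ge3$. Write $H$ for the
neutral component of the group of $E$-linear isometries of $T$. Then
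there is a $K3$ surface over a finitely generated field with
transcendental part isometric to $T$, endomorphism field $E$, and
monodromy group $H_{\Q_l}\cdot G'$.
\end{prop}

\begin{proof}
\emph{First step.} A germ over $K$.

Embed $S'$ by the complete linear system of a very ample class $\eta$.
The Hilbert scheme is smooth at the resulting $K$-rational point, and the
local period map is a submersion to the quadric
$\langle\omega,\omega\rangle=0$ in $\mathbf P(\eta^\perp)$. The
Gauss--Manin connection and the Hodge filtration are defined over $K$.
Hence, in local coordinates over $K$ and in a basis of
$H^2_{\dR}(S'/K)$, the period map is given by convergent power series
with coefficients in $K$.

By (\ref{semi}), the eigenspace $T_{\mathrm{id}}$ for the action of $E$
is defined over $K$. Let $Q$ be the variety of its isotropic lines. This
is a smooth quadric of positive dimension or a projective space. In
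particular, it is irreducible and spans $T_{\mathrm{id}}$. It contains
the period of $S'$. By the implicit function theorem, the germ of $Q$ at
this point lifts to the Hilbert scheme, and the lift is given by
convergent power series in parameters $t=(t_1,t_2,\dots)$, with
coefficients in $K$.

\emph{Second step.} For very general $t$, the transcendental part is $T$
and the endomorphism field is $E$.

A vector of $T$ that is orthogonal to all of $Q$ is orthogonal to
$T_{\mathrm{id}}$ and its conjugates, and hence zero. Suppose that all
points of $Q$ are eigenlines of some $e\in\End_\Q T$. Then $e$ is a
scalar on $T_{\mathrm{id}}$, thus on every $T_\iota$, and so $e\in E$.
Conversely, $E$ preserves the period line and is stable under adjoints,
so it acts by Hodge endomorphisms. The claim follows, as $T$ and
$\End_\Q T$ are countable.

\emph{Third step.} Monodromy.

The affine coordinates of the lift generate a finitely generated
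$K$-algebra. Its normalisation $B$ still consists of convergent power
series over $K$, since the rings of formal and of convergent power series
are normal. We obtain a family of $K3$ surfaces over
$Y=\operatorname{Spec}B$, whose fibre at the $K$-rational point $t=0$ is
$S'$. Evaluation at a very general $t$ embeds $K(Y)$ into $\C$. Identify
the cohomology of the two fibres along a path from $0$ to $t$.

As $Y$ is normal, the Galois group of $K(Y)$ surjects onto $\pi_1(Y)$.
The monodromy group of the generic fibre therefore contains $G'$. By the
second step and Fact~\ref{facts}.c), its neutral component is $H_{\Q_l}$.
A finite extension of $K(Y)$ cuts it down to $H_{\Q_l}\cdot G'$.
\end{proof}

\subsection{The quaternion group}
One jump law needs a separate construction.

\begin{prop}\label{quat}
The jump law $(Q_8,c,8,16)$ occurs.
\end{prop}

\begin{proof}
\emph{First step.} A quadratic space.

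Corollary~\ref{three}, applied with trivial complex conjugation, gives a
totally real $Q_8$-field $F$ that is unramified at all $p\ge5$ and has a
single prime above $3$, of ramification index $4$. Its biquadratic
subfield is $E=\Q(\sqrt2,\sqrt3)$. The prime $2$ ramifies in every
quadratic subfield, so it is totally ramified in $F$. Write
$F=E(\sqrt\theta)$. For each $p$, consider the quadratic form
$$2xy+u_p\,\mathrm N_{F/E}(z)\qquad\text{on}\qquad
E_p\oplus E_p\oplus F_p\,,$$
of determinant $\theta$. We put $u_p=1$ for odd $p$. Either Hasse
invariant at $2$ is obtained by a suitable $u_2\in E_2^*$. As $\theta$ is
totally positive, there is, for one of these choices, a quadratic space
$(T,b)$ over $E$ of determinant $\theta$ with these completions that has
signature $(2,2)$ at the given real place and $(0,4)$ at the others
\cite[72:1]{OM}. The form $\Tr_{E/\Q}b$ has signature $(2,14)$.

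For odd $p$, let
$M_p=\cO_{E_p}\oplus\mathfrak d_{E_p}^{-1}\oplus\mathfrak a_p$. Here,
$\mathfrak a_p=\cO_{F_p}$ for $p\ge5$, and $\mathfrak a_3$ is the inverse
of the maximal ideal. Then $A_p=0$ for $p\ge5$, and $A_3\cong\F_3^2$. For
$p\ge5$, let $U_p$ be the group of all semilinear isometries of $M_p$.
For $p=2,3$, let it consist of the maps
$$(x,y,z)\mapsto
\big(\varepsilon\gamma(x),\,\varepsilon^{-1}\gamma(y),\,
a\gamma(z)\big)\,,$$
where $\gamma\in Q_8$, $\varepsilon\in\cO_{E_p}^*$, and
$u_p\mathrm N_{F/E}(a)=\gamma(u_p)$, with $a=1$ if $p=3$. Every $\gamma$
occurs, since the norm group has index two and is Galois stable. The
group $U_2$ is pro-$2$, as the residue field is $\F_2$. In particular, it
stabilises an integral lattice. By Lemma~\ref{adm}.c), $\prod U_p$ is
admissible. Fix $N,\Lambda,\Phi,\eta$ accordingly.

\emph{Second step.} A class number.

Let $U'$ be the open group of all $E$-linear isometries $w$ of
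$T\otimes\A$ such that $w\oplus\varphi$ stabilises $\widehat\Lambda$ for
some $\varphi\in\Phi$. Let $H^+\subset\SO(T,b)$ be the group of rotations
of totally positive spinor norm. We claim that every $E$-linear isometry
of $T\otimes\A$ lies in $H^+U'$.

Conjugating $z$ at individual places, we see that $U'$ has elements with
arbitrary local determinants. So it suffices to treat rotations. The
spinor norms of the rotations in $U'$ include all unit id\`eles, through
$\varepsilon$. They also include a uniformiser at $2$, because
$a=s/c(s)$ has spinor norm $\mathrm N_{F/E}(s)$. Those of $H^+$ are all
totally positive numbers \cite[101:8]{OM}. The quotient of the group of
finite id\`eles by these elements and the squares is the Galois group of
the maximal elementary abelian $2$-extension of $E$ that is unramified at
all finite places and split above $2$. This extension is Galois over
$\Q$, and hence trivial by Remark~\ref{frat}. The claim now follows from
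strong approximation for the spinor kernel \cite[104:4]{OM}.

\emph{Third step.} A family over $\Q$.

The period domain in $\mathbf P(T_{\mathrm{id}})$ has two components.
They are interchanged by $\SO(T,b)$ and preserved by $H^+$. Let $\Omega$
be one of them. Consider the marked $K3$ surfaces with period in $\Omega$
on which $\eta$ is ample, together with an embedding by $|3\eta|$. They
form a connected complex manifold, since, by Remark~\ref{weyl}, only a
locally finite union of hypersurfaces has to be removed from $\Omega$. As
in Proposition~\ref{defo}, a very general member has transcendental part
$T$ and endomorphism field $E$. Let $Y^\circ$ be the set of points of the
Hilbert scheme given by the members with these two properties. Its
Zariski closure $Y$ is irreducible.

Let $X\in Y^\circ$ and $\sigma\in\Aut\C$. Define $\psi$ by (\ref{psi}),
with $w$ semilinear for $\sigma|_E$. By the Hasse--Minkowski theorem,
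there is an $E$-linear isometry $\alpha\colon T\to T(X^\sigma)$. We may
choose it such that the period of $X^\sigma$ lies in $\alpha(\Omega)$. By
the second step, $\alpha^{-1}\psi=hw'$ on $T\otimes\A$, for $h\in H^+$
and $w'\in U'$. If $\varphi'$ belongs to $w'$ then
$\psi\circ(w'\oplus\varphi')^{-1}$ is rational on $N$ and equals
$\alpha h$ on $T$. This is a marking which shows that
$X^\sigma\in Y^\circ$.

Consequently, $Y$ is defined over $\Q$ and geometrically irreducible. A
very general member gives a surface over $K=\Q(Y)$ with $d=m=4$ and
$\Delta_B=\theta$. As $\Q$ is algebraically closed in $K$, one has
$\Gal(KF/K)=Q_8$. The jump field $KE(\sqrt{\theta\Delta_{\dR}})$ is cut
out by a twist of the homomorphism $\Gal(\overline K/K)\to Q_8$ by a
character with values in $\langle c\rangle$. The twist still surjects
onto $Q_8/\langle c\rangle$, and hence onto $Q_8$. Remark~\ref{inv}
completes the proof.
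\end{proof}

\subsection{The classification}

\begin{theo}\label{thmB}
Let $c$ be a central involution of a finite group $\Gamma$. Then
$(\Gamma,c,j,n)$ is the jump law of a $K3$ surface over a number field if
and only if $\#\Gamma\mid j\mid n\le20$ and $\Gamma\not\cong C_2^4$.
\end{theo}

\begin{proof}
Necessity is Proposition~\ref{obst}. For the converse, Remark~\ref{inv}
allows us to work over finitely generated fields and to pass to
subgroups.

\emph{First case.} $m:=n/j$ is odd.

Embed $\Gamma$ into a group $\Gamma_1\not\cong C_2^4$ of order $j$ in
which $c$ is central. One may take $\Gamma\times C_{j/\#\Gamma}$, unless
$\Gamma\cong C_2^3$ and $j=16$, when $C_4\times C_2^2$ will do. Apply
Proposition~\ref{desc} to $\Gamma_1\times C_m$, and call the CM field
$E'$. The fixed field $E$ of $C_m$ is a CM field of degree $j$.
Proposition~\ref{defo} yields a surface with endomorphism field $E$ and
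jump law $(\Gamma_1,c,j,n)$.

\emph{Second case.} $n/j$ is even.

Put $m:=2n/j\ge4$. As $j\le10$, the group $\Gamma$ is abelian, $D_8$, or
$Q_8$. For $Q_8$, one has $(j,n)=(8,16)$ and Proposition~\ref{quat}
applies. Each of the other groups is a semidirect product $B\rtimes B_1$,
where $B$ is cyclic and contains $c$, and $B_1$ acts through $\pm1$. Let
$B'$ be cyclic of order $\frac m2\#B$, with $B_1$ acting by the same
signs, and put
$$\Gamma':=(B'\rtimes B_1)\times C_{j/\#\Gamma}\,.$$
This group has order $n$. Let $z\in B'$ have order $m$. Then $z^{m/2}$ is
a central involution, and $\Gamma'\not\cong C_2^4$. Apply
Proposition~\ref{desc} to this pair, and call the CM field $E'$. The
fixed field $E$ of the normal subgroup $\langle z\rangle$ is totally real
of degree $j/2$. We apply Proposition~\ref{defo} to it.

A Galois element mapping to $z$ is $E$-linear. It cyclically permutes the
$m$ eigenlines of $E'$ inside each eigenspace $T_\iota$ of $E$. These
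lines are spanned by a hyperbolic basis. An isometry permuting them is
the product of a permutation matrix and a diagonal isometry, and the
latter has determinant $1$. As $m$ is even, our element thus has
determinant $-1$ on each $T_\iota$. So the component group of
$H_{\Q_l}\cdot G'$ is
$\Gamma'/\langle z^2\rangle\cong\Gamma\times C_{j/\#\Gamma}$, and its
distinguished involution is the image $c$ of $z$. The size of the jumps
is $2[E:\Q]=j$.
\end{proof}

\section{The possible densities}

By Theorem~\ref{thmA} and the Chebotarev density theorem, the jump primes
of a mixed surface have the density
$$\delta(\Gamma,c):=
\frac{\#\{\gamma\in\Gamma\mid c\in\langle\gamma\rangle\}}{\#\Gamma}\,,$$
which lies strictly between $0$ and $1$.

\begin{lems}\label{groups}
{\rm a)} If $\#\Gamma\le20$ then the denominator of $\delta(\Gamma,c)$ is
a power of two that divides $\#\Gamma$, and
$\delta(\Gamma,c)\ne\frac3{16}$.

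\noindent
{\rm b)} Every reduced fraction $k/2^a\ne\frac3{16}$ in $(0,1)$ with
$a\le4$ is attained by a group $\Gamma\not\cong C_2^4$ of order $2^a$.
\end{lems}

\begin{proof}
a) Use (\ref{RP}). If $\gamma^i\in cR$ then $\gamma^{i\#R}=c$. Hence
$\delta(\Gamma,c)=\delta(P,c)$, which gives the first claim. If the value
were $\frac3{16}$ then $\#\Gamma=16$, and the elements counted would be
$c$, $x$, and $x^{-1}$, for some $x$ of order $4$. So $x$ has at most two
conjugates, and its centraliser has order at least $8$. Thus $x$ lies in
an abelian subgroup of order $8$. This is $C_8$ or $C_4\times C_2$, and
contains seven or five of the elements counted, a contradiction.

\noindent
b) The groups $C_2$, $C_2^2$, and $C_4$ give $\frac12$, $\frac14$, and
$\frac34$. The other values are listed below. A star indicates that $c$
is a non-square. In all other entries, $c$ is a square.
$$\renewcommand{\arraystretch}{1.2}
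\begin{array}{c|cccc}
\Gamma&(C_4\times C_2)^*&D_8&C_4\times C_2&C_8\\\hline
8\delta&1&3&5&7
\end{array}$$
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
\Gamma&(C_8\times C_2)^*&C_4^2&D_{16}&C_4\times C_2^2&SD_{16}&
C_8\times C_2&C_{16}\\\hline
16\delta&1&5&7&9&11&13&15
\end{array}$$
Each entry is a direct count.
\end{proof}

\begin{theos}\label{thmC}
Let $2\le n\le21$. For $K3$ surfaces of geometric Picard rank $22-n$ over
number fields, exactly the following cases occur.

\noindent
{\rm a)} $\delta=0$ and $n$ is even.

\noindent
{\rm b)} $\delta=1$ and $n/j$ is an odd integer $\ge3$.

\noindent
{\rm c)} $0<\delta<1$, $\delta\ne\frac3{16}$, and $\delta=k/2^a$ with
$2^a\mid j\mid n$.
\end{theos}

\begin{proof}
One has $0<\delta<1$ exactly for the mixed surfaces. So c) follows from
Theorem~\ref{thmB} and Lemma~\ref{groups}.

By Theorem~\ref{thmA}, $\delta=1$ holds exactly when $E$ is totally real
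and $m$ is odd. Then $j=d$ and $m\ge3$. Conversely, let $E$ be any
totally real field of degree $d$, and let $m\ge3$ with $md\le21$. By a
theorem of E.~Bayer-Fluckiger, B.~van Geemen, and M.~Sch\"utt \cite{BGS},
there is a complex projective $K3$ surface with endomorphism field $E$
and $\dim_ET=m$. It is defined over a finitely generated field, and
Remark~\ref{inv} gives b).

Odd $n$ implies $\delta=1$. For even $n$, take a mixed surface and extend
the base field to its jump field. This proves a).
\end{proof}

\begin{exs}\label{ex}
The extreme values are attained over $\Q$, by the elliptic $K3$ surfaces
$$y^2=x^3+t^7x+t^2\qquad\text{and}\qquad y^2=x^3+t^2x+t^{11}$$
of S.~Kond\=o \cite{Ko} and K.~Oguiso \cite{Og}. The automorphisms
$(\zeta_{17}^{12}x,\zeta_{17}y,\zeta_{17}t)$ and
$(\zeta_{32}^{18}x,\zeta_{32}^{11}y,\zeta_{32}^2t)$ multiply
$dx\wedge dt/y$ by roots of unity of orders $17$ and $32$. Hence, $n=16$
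and $m=1$, with $E=\Q(\zeta_{17})$ and $E=\Q(\zeta_{32})$. The forced
primes are the good primes $p\not\equiv1\pmod{17}$ and
$p\equiv-1\pmod{32}$, respectively. The densities are $\frac{15}{16}$ and
$\frac1{16}$.
\end{exs}

\end{document}
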